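# Global stability and input-to-state stability of leaky integral frequency control on meshed networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Weitenberg et al. proved that a lossless power network under decentralized leaky integral control is locally exponentially stable, and input-to-state stable (ISS) for restricted initial states and restricted noise. We make these results global.

On every connected graph, for almost all line susceptances and all loads below a bound independent of the two tuning parameters, every trajectory converges exponentially. Finite $L^2$ and asymptotic gains then hold for all initial states and disturbances of any size. We characterize the networks on which small disturbances cannot cause endless pole slipping, and show that on all other networks no frequency-feedback controller prevents it. A quantitative criterion, sharp in the high-gain limit, stabilizes radial networks almost globally up to their static transfer limit. We also determine the exact decay rate for heterogeneous machines when the controllers are slower than the mechanical damping.

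## 1. Model and previous results

Consider a connected graph on $n\ge2$ buses with incidence matrix $B$ and line weights $\gamma_e>0$. Put
$$U(\theta)=\sum_e\gamma_e\bigl(1-\cos (B^T\theta)_e\bigr),\qquad H=\nabla^2U,\qquad L=B\,\mathrm{diag}(\gamma_e)B^T,$$
so that $-L\preceq H\preceq L$. The closed loop of [1], with power disturbance $\zeta$ and measurement error $\eta$, is
$$\dot\theta=\omega,\qquad M\dot\omega=-D\omega+P^*-\nabla U(\theta)-p+\zeta,\qquad T\dot p=\omega-Kp+\eta .$$
The matrices $M,D,K,T$ are positive diagonal, and $w=(\zeta,\eta)$ is measurable and locally bounded. Define
$$\Delta=D+K^{-1},\qquad \omega_s=\frac{\mathbf 1^TP^*}{\mathbf 1^T\Delta\mathbf 1},\qquad P=P^*-\omega_s\Delta\mathbf 1,\qquad F=\nabla U-P .$$
Then $\mathbf 1^TP=0$. With $v=\omega-\omega_s\mathbf 1$ and $q=p-\omega_sK^{-1}\mathbf 1$, in the frame rotating at frequency $\omega_s$,
$$\dot\theta=v,\qquad M\dot v=-Dv-q-F(\theta)+\zeta,\qquad T\dot q=v-Kq+\eta. \tag{1}$$

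The state $x=(\theta,v,q)$ lies in $X=\Theta\times\mathbb R^{2n}$, where $\Theta=\mathbb R^n/(\mathbb R\mathbf 1+2\pi\mathbb Z^n)$ is a torus. The equilibrium set is $\mathcal E=\{F=0,\ v=q=0\}$. Every equilibrium has the steady-state frequency and power sharing computed in [1].

An equilibrium is *nondegenerate* if $\ker H=\mathbb R\mathbf 1$, and *stable* if also $H\succeq0$. The stable equilibria form the set $\mathcal E_s$. An equilibrium with all line angles in $(-\pi/2,\pi/2)$, as assumed in [1], is stable.

We write $|z|_W^2=z^TWz$, $\Pi$ for the orthogonal projection onto $\mathbf 1^\perp$, and
$$h^2=|v|^2+|q|^2+|F|^2,\qquad |w|_a=\lim_{t\to\infty}\operatorname*{ess\,sup}_{s\ge t}|w(s)| .$$
A *path* is a Lipschitz map $\varphi:[0,1]\to\mathbb R^n$. The letters $c,C$ denote positive constants that may change from line to line.

### Previous results

**This controller.** Theorems 7 and 8 of [1], built on the Lyapunov function of [2], give exponential stability and ISS in a sublevel set around a secure equilibrium, for sufficiently small noise. They provide a lower bound on the decay rate that is monotone under the scalings $K=\kappa K_0$, $T=\tau T_0$. Global convergence is proved only for the non-robust pure integrator $K=0$ [1, Theorem 2]. I know of no global convergence result for $K>0$.

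**Related models.**

- Schiffer, Efimov and Ortega [3] give sufficient conditions for almost global synchronization of *radial* droop-controlled networks. Mercado-Uribe et al. [4] do so for *acyclic* Kuramoto networks. Both build on the theory of pendulum-like systems [5].
- For loaded networks with cycles there are region-of-attraction estimates [6]. For complete graphs there are also coupling thresholds that depend on the initial state [7].
- The literature on globally synchronizing graphs concerns zero load. It shows that meshed networks often have several stable equilibria [8].
- General ISS theory for multistable systems [9, 10] handles small perturbations of a fixed system with isolated equilibria. It does not give a load bound uniform in the gains.

## 2. New results

**Definition.** System (1) is *globally locking* if the following hold.

- **(L1)** There is $g$ such that $\int_0^th^2\le C(x(0))+g^2\int_0^t|w|^2$ for all initial states, all $w$ and all $t$.
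- **(L2)** $\mathcal E\neq\emptyset$, and for each $\varepsilon>0$ there is $\bar w>0$ such that $|w|_a\le\bar w$ implies $\limsup_{t\to\infty}\operatorname{dist}(x(t),\mathcal E)\le\varepsilon$ for every initial state.

It is *exponentially locking* if, in addition, the following hold.

- **(L3)** For $w=0$, every solution converges exponentially to an equilibrium, and almost every solution converges to a stable one.
- **(L4)** There is $C$ such that, for every bounded $w$ and every initial state,
$$\limsup_{t\to\infty}\operatorname{dist}(x(t),\mathcal E)\le C|w|_a .$$
For each such $w$, the same bound holds with $\mathcal E_s$ in place of $\mathcal E$ for almost every initial state.

Since $X$ is not contractible, no single equilibrium can be globally asymptotically stable.

### 2.1 Meshed networks and all tunings

Call the network *pinned* if there are $\mu,R>0$ such that every path along which $|\nabla U|<4\mu$ satisfies $|\Pi(\varphi(1)-\varphi(0))|<R$. This holds whenever $U$ has finitely many critical points on $\Theta$, because $\{|\nabla U|<4\mu\}$ then lies in disjoint small balls for small $\mu$.

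**Theorem 1.** Fix $M,D,K_0,T_0$, and let $K=\kappa K_0$, $T=\tau T_0$.

**(a)** If the network is pinned, there is $\ell_0>0$ such that (1) is globally locking for all $|P^*|\le\ell_0$ and **all** $\kappa,\tau>0$. For each such system and sufficiently small $|w|_a$, the unwrapped angle differences of every solution are bounded.

**(b)** On every connected graph there is an open set of weights of full measure for which the network is pinned and (a) holds with "exponentially locking".

**(c)** Suppose the network is not pinned, and let $P^*=0$. Replace the leaky integrator by any controller, centralized or not, whose only input is $\omega+\eta$ and which has a rest state where zero input gives zero output. Then there are disturbances with arbitrarily small $\|w\|_\infty$ for which some solution has unbounded angle differences.

### 2.2 A quantitative criterion

For a positive diagonal matrix $W$, define the *loading index* $\nu_W(P)$ as the infimum of those $\nu\ge0$ for which some $C$ satisfies
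$$P^T(\varphi(1)-\varphi(0))\le C+\nu\int_0^1|F(\varphi)|_{W^{-1}}|\dot\varphi|_W\quad\text{for all paths }\varphi .$$
Since $P=\nabla U-F$, we always have $\nu_W\le1$. Scaling $W$ does not change the index. If $W\preceq W'\preceq sW$, the two indices differ by a factor of at most $\sqrt s$.

Put
$$a=\lambda_{\max}(D^{-1}L)\max_i\frac{M_i}{\Delta_i},\qquad A=\frac{1+\sqrt{1+4a}}2,\qquad b'=\max_i\sqrt{\frac{\Delta_i}{D_i}},$$
$$b=\lambda_{\max}(\Delta^{-1}L)\max_i\sqrt{\frac{T_i^2/K_i^3+M_i^2/D_i}{\Delta_i}},\qquad \Lambda=A\min\{A+b,\ b'\}.$$
For $K=\kappa K_0$ and $T=\tau T_0$, the inequality $\Delta^{-1}\preceq K$ gives
$$a=O(\kappa),\qquad b=O(\tau+\kappa^{3/2}). \tag{2}$$
Thus $\Lambda\to1$ as $\kappa,\tau\to0$, whatever the inertia and damping. Finally, let
$$r^2=|v|_D^2+|q|_K^2,\qquad N^2=|\zeta|_{D^{-1}}^2+|\eta|_{K^{-1}}^2 .$$

**Theorem 2.**

**(a)** If $\Lambda\nu_\Delta(P)<1$, then (1) is globally locking. It is exponentially locking if all equilibria are nondegenerate. With $g=5/(1-\Lambda\nu_\Delta(P))$, every solution satisfies
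$$\int_0^tr^2\le C(x(0))+g^2\int_0^tN^2 . \tag{3}$$

**(b)** Fix $P,K_0,T_0$. Inequality (3) holds with a single finite $g$ for all sufficiently small $\kappa,\tau$ if and only if $\nu_{K_0^{-1}}(P)<1$.

**(c)** Take a rooted spanning tree with incidence matrix $B_{\mathcal T}$. For a tree line $e$, let $S_e$ be the set of buses that $e$ separates from the root in the tree. Let $j_e=\sum_{i\in S_e}P_i$, and let $c_e$ be the total weight of the other lines leaving $S_e$. Suppose $\gamma_e>c_e$ for all tree lines, and let $\bar m_e>0$ be the mean over a period of
$$m_e(s)=\bigl(|\gamma_e\sin s-j_e|-c_e\bigr)_+ .$$
Then, for every positive diagonal $Z$,
$$\nu_W(P)\le\operatorname{cond}\bigl(W^{-1/2}B_{\mathcal T}Z\bigr)\,\max_e\frac{|j_e|}{\bar m_e}, \tag{4}$$
where cond is the ratio of the extreme singular values.

Parts (a) and (c) give a fully explicit test for radial and weakly meshed networks. On radial networks it reaches the static transfer limit.

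**Corollary 3.** Let the network be a rooted tree with $\bigl|\sum_{i\in S_e}P_i^*\bigr|<\gamma_e$ for every line. Take $K_i=\kappa\beta^{\operatorname{depth}(i)}$ and $T=\tau T_0$, with $\beta$ large and then $\kappa,\tau$ small. Then (1) is exponentially locking and has exactly one stable equilibrium.

For balanced $P^*$, this hypothesis is exactly the existence of a secure equilibrium, which is the assumption of the local theorems in [1]. The corollary prescribes the ratios of the $K_i$. When power sharing dictates other ratios, (4) applies with the corresponding condition number.

### 2.3 The exact rate

The next result holds for every network and load. Let $x^*$ be a stable equilibrium with Hessian $H$. Let $-\alpha^*$ be the largest real part of an eigenvalue of the linearization on $X$. Put $\alpha_0=\min_iD_i/(2M_i)$ and
$$Q(s)=\begin{pmatrix}s^2M+sD+H+T^{-1}&-T^{-1}\\-T^{-1}&sK^{-1}+T^{-1}\end{pmatrix}.$$
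Write $\lambda_j$ for the $j$-th smallest eigenvalue. Let $\lambda=\lambda_2(\Delta^{-1}H)$, and let $\varpi_1\le\varpi_2$ be the two smallest bandwidths $K_i/T_i$.

**Theorem 4.** The number $\bar\alpha=\min\{\alpha^*,\alpha_0\}$ satisfies
$$\bar\alpha=\max\{\alpha\in[0,\alpha_0]:\lambda_2(Q(-\alpha))\ge0\}, \tag{5}$$
$$\min\bigl\{\alpha_0,\ (\lambda^{-1}+\varpi_1^{-1})^{-1}\bigr\}\le\bar\alpha\le\min\{2\lambda,\ \varpi_2\}. \tag{6}$$
In particular, (5) gives $\alpha^*$ exactly when $\varpi_2<\alpha_0$. For fixed $H$, $\bar\alpha$ is nondecreasing in each individual $K_i$ and nonincreasing in each individual $T_i$.

For every $0<\alpha<\alpha^*$ and every compact subset $\mathcal X$ of the basin of $x^*$, there is $C$ such that
$$\operatorname{dist}(x(t),x^*)\le Ce^{-\alpha t}\operatorname{dist}(x(0),x^*)+C\|w\|_\infty \tag{7}$$
for all $x(0)\in\mathcal X$ and all bounded $w$.

Under Corollary 3, this basin is open and has full measure.

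### 2.4 The exceptional weights cannot be ignored

**Proposition 5.** There is a ten-bus network and a balanced vector $P_0$ with the following property. For any $M,D,K,T$ and all sufficiently small $s>0$, the load $P^*=sP_0$ admits a secure equilibrium, yet a nonempty open set of undisturbed solutions has unbounded angle differences.

## 3. Linearization and proof of Theorem 4

We first record an a priori bound. Since $F$ is bounded and
$$\tfrac{d}{dt}\tfrac12\bigl(|v|_M^2+|q|_T^2\bigr)=-r^2+v^T(\zeta-F)+q^T\eta,$$
every solution satisfies
$$|(v,q)(t)|\le Ce^{-ct}|(v,q)(0)|+C(1+\|w\|_\infty). \tag{8}$$

**The spectrum.** We use a minimax argument in the spirit of Duffin [11]. Let $J$ be the Jacobian on $X$ at any nondegenerate equilibrium. With $z=\theta-Tq$, the linearized equations are
$$M\ddot\theta+D\dot\theta+H\theta+T^{-1}(\theta-z)=0,\qquad K^{-1}\dot z=T^{-1}(\theta-z).$$
Hence the nonzero eigenvalues of $J$ are the nonzero roots of $\det Q$.

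Zero is not an eigenvalue of $J$. A kernel vector has $v=k\mathbf 1$ and $q=kK^{-1}\mathbf 1$ for a scalar $k$, and $H\theta=-k\Delta\mathbf 1$. Multiplying by $\mathbf 1^T$ gives $k=0$, and then $\theta\in\mathbb R\mathbf 1$.

Suppose $Q(s)u=0$ with $u=(\theta,z)\ne0$ and $s$ non-real. The imaginary part of $u^*Q(s)u=0$ gives
$$2\operatorname{Re}(s)\,|\theta|_M^2+|\theta|_D^2+|z|_{K^{-1}}^2=0,$$
so $\operatorname{Re}s\le-\alpha_0$. Thus **every nondegenerate equilibrium is hyperbolic**.

For real $s_2>s_1\ge-\alpha_0$ we have $Q(s_2)\succ Q(s_1)$. Each $\lambda_j(Q(s))$ therefore increases strictly to $+\infty$ on $[-\alpha_0,\infty)$. Also,
$$u^TQ(-\alpha)u=\theta^T(H-\alpha D+\alpha^2M)\theta+|\theta-z|_{T^{-1}}^2-\alpha|z|_{K^{-1}}^2. \tag{9}$$
If $H$ has a negative eigenvalue, then $\lambda_1(Q(0))<0$, so **$J$ has a positive eigenvalue**.

At a stable equilibrium, $\lambda_1(Q(0))=0<\lambda_2(Q(0))$. The largest nonzero root in $[-\alpha_0,\infty)$, if there is one, is then the zero of $\lambda_2(Q(s))$. This proves (5). The monotonicity statements follow from (5) and (9).

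**Proof of (6).** On the hyperplane $\mathbf 1^T\Delta\theta=0$, the triangle and Cauchy–Schwarz inequalities give
$$|\theta|_D^2+|z|_{K^{-1}}^2\le\bigl(|\theta|_\Delta+|z-\theta|_{K^{-1}}\bigr)^2\le(\lambda^{-1}+\varpi_1^{-1})\bigl(\theta^TH\theta+|\theta-z|_{T^{-1}}^2\bigr).$$
So (9) is nonnegative on a hyperplane for $0\le\alpha\le(\lambda^{-1}+\varpi_1^{-1})^{-1}$. This is the lower bound.

For $\alpha>\varpi_2$, (9) is negative definite on the plane where $\theta=0$ and $z$ is supported on the two slowest controllers. For $2\lambda<\alpha\le\alpha_0$ and $z=\theta$, it is at most $\theta^T(H-\alpha\Delta/2)\theta$, which is negative definite on a plane. This gives the upper bound.

**Proof of (7).** Let $\xi=x-x^*$ in local coordinates. In a suitable Euclidean norm, $\frac d{dt}|\xi|\le-\alpha|\xi|+C|w|$ on a small ball. For small $\|w\|_\infty$, the ball is invariant and (7) holds in it.

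There is a time $t_0$ at which all undisturbed solutions from $\mathcal X$ lie in the ball of half the radius. The vector field is globally Lipschitz. By Gronwall's inequality, for small $\|w\|_\infty$ the disturbed solutions lie in the full ball at time $t_0$ and satisfy (7) on $[0,t_0]$. This proves (7) for $\|w\|_\infty$ below some positive threshold. Above the threshold, (7) follows from (8) and compactness of $\Theta$. ∎

## 4. Two lemmas

The first lemma adapts arguments from multistable ISS theory [9, 10] to equilibria that need not be isolated.

**Lemma 6.** Suppose $V:X\to\mathbb R$ is locally Lipschitz and bounded below, and that along all solutions, for almost every $t$,
$$\dot V\le-c_0h^2+C_0|w|^2 \tag{10}$$
with $c_0,C_0>0$. Then (1) is globally locking. If all equilibria are nondegenerate, it is exponentially locking.

*Proof.* Integration gives (L1). For $w=0$ we get $\liminf h=0$, so $\mathcal E\ne\emptyset$ by (8).

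*Step 1: $V$ takes finitely many values on $\mathcal E$.* Let $\varphi$ be a smooth path in $\{F=0\}$. Then $\theta(t)=\varphi(\epsilon t)$, $q=0$ solves (1) with $\zeta=M\dot v+Dv$ and $\eta=-v$. Here $\int_0^{1/\epsilon}|w|^2=O(\epsilon)$. Integrating (10) and letting $\epsilon\to0$ gives $V(\varphi(1),0,0)\le V(\varphi(0),0,0)$. Reversing the path gives equality.

In sine and cosine coordinates, $\{F=0\}$ is a real algebraic set. It is therefore a finite union of connected smooth manifolds [12, §2.9], and $V$ is constant on each. Call the values $V_1,\dots,V_k$.

*Step 2: (L2).* By (8), all solutions with $|w|_a\le1$ eventually lie in one compact set $\mathcal K\supset\mathcal E$ and have speed at most some $s_0$. Let $L_V$ be a Lipschitz constant of $V$ on $\mathcal K$. Put $d=\operatorname{dist}(\cdot,\mathcal E)$ and, for small $\delta>0$,
$$c(\delta)=\tfrac12c_0\min\{h(x)^2:x\in\mathcal K,\ d(x)\ge\delta\}>0.$$
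Given a small $\varepsilon$, choose $\delta\le\varepsilon/2$ so that the intervals $I_j=[V_j-L_V\delta,V_j+L_V\delta]$ are disjoint and
$$2L_V\delta<c(\varepsilon/2)\,\varepsilon/(2s_0).$$

Suppose $C_0|w|_a^2<c(\delta)$. At late times, $\dot V\le-\frac12c_0h^2\le-c(\delta)$ whenever $d\ge\delta$. In particular this holds whenever $V\notin\bigcup I_j$. So $V$ cannot leave an interval upwards, cannot return after leaving it downwards, and cannot stay outside all the intervals forever. It eventually remains in one $I_j$.

If $d\ge\varepsilon$ at a later time, then $d\ge\varepsilon/2$ for a further time $\varepsilon/(2s_0)$. During that time $V$ drops by more than the length of $I_j$, a contradiction. This proves (L2).

*Step 3: small disturbances.* Assume now that all equilibria are nondegenerate. They are finite in number and, by Section 3, hyperbolic. Fix small disjoint closed balls around them. By (L2), there is $\bar w$ such that every solution with $|w|_a\le\bar w$ eventually stays in one ball. In local coordinates there,
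$$\dot\xi=J\xi+O(|\xi|^2)+O(|w|).$$
Apply variation of constants forwards on the stable subspace and backwards on the unstable subspace. This gives
$$\limsup|\xi|\le C\limsup|\xi|^2+C|w|_a .$$
For small enough balls, $\limsup|\xi|\le2C|w|_a$. If $w=0$, the solution converges to a hyperbolic equilibrium and therefore does so exponentially.

*Step 4: unstable equilibria capture a null set.* At an unstable equilibrium, solve a Lyapunov equation on each of the two spectral subspaces. This yields a symmetric $Y$ with $J^TY+YJ\succ0$ and a vector $u$ with $u^TYu>0$. If the ball is small, the difference $\xi$ of two solutions in it with the same input satisfies $\frac d{dt}\xi^TY\xi\ge c|\xi|^2$. If both solutions stay in the ball forever, then $\xi^TY\xi\le0$, since otherwise this quantity would grow exponentially.

Fix $w$ and an integer $k$. The states at time $k$ whose solutions stay in the ball thereafter form a closed set. It meets each line parallel to $u$ at most once, so it is null by Fubini's theorem. The flow from time $0$ to time $k$ is bi-Lipschitz, so the corresponding initial states also form a null set. Take the union over $k$ and over the unstable equilibria.

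This proves (L3), hence $\mathcal E_s\ne\emptyset$, and it proves (L4) for $|w|_a\le\bar w$. For $|w|_a>\bar w$, (8) gives $\limsup\operatorname{dist}(x,\mathcal E_s)\le C(1+1/\bar w)|w|_a$. ∎

The energy $E=\frac12|v|_M^2+\frac12|q|_T^2+U$ satisfies
$$\dot E=-r^2+P^Tv+v^T\zeta+q^T\eta\le-r^2+P^Tv+rN. \tag{11}$$
The obstacle to a global argument is that $P^T\theta$ is not a function on $\Theta$. The next lemma supplies a substitute. It is a path-based version of the Bakaev–Guzh device [5], related to Lyapunov one-forms [13]. It does not work line by line, so it allows cycles.

**Lemma 7.** Let $m\ge0$ be continuous on $\Theta$, and suppose that all paths satisfy
$$I(\varphi):=P^T(\varphi(1)-\varphi(0))-\int_0^1m(\varphi)|\dot\varphi|_W\le C_* .$$
Then there is a Lipschitz function $\psi:\Theta\to[0,C_*]$ such that, along every locally Lipschitz curve $y$,
$$P^T\dot y-\tfrac d{dt}\psi(y)\le m(y)|\dot y|_W\quad\text{a.e.}$$

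*Proof.* Put $\psi(\theta)=\sup\{I(\varphi):\varphi(1)=\theta\}$. Constant paths give $\psi\ge0$. Translating paths shows that $\psi$ is a function on $\Theta$. Concatenation gives $\psi(\varphi(1))-\psi(\varphi(0))\ge I(\varphi)$. Applied to segments in both directions, this shows that $\psi$ is Lipschitz. Applied to short pieces of $y$, it gives the inequality. ∎

## 5. Proofs of Theorem 2 and Corollary 3

### Part (a)

Fix $\nu>\nu_\Delta(P)$ with $\rho=\nu\Lambda<1$. Take $\psi$ from Lemma 7 with $W=\Delta$ and $m=\nu|F|_{\Delta^{-1}}$. Put
$$f=|F(\theta)|_{\Delta^{-1}},\qquad u=f-Ar,\qquad S=F(\theta)^T\Delta^{-1}Mv .$$
The cross term $S$ is of the type used in [1, 2]. Cauchy–Schwarz in each coordinate gives
$$|Dv+q|_{\Delta^{-1}}\le r,\qquad|\zeta|_{\Delta^{-1}}\le N,\qquad|\zeta-K^{-1}\eta|_{\Delta^{-1}}\le N .$$
Also $v^TH\Delta^{-1}Mv\le a|v|_D^2$. Using $A^2-A=a$, we obtain
$$\dot S\le ar^2-f^2+fr+fN=-u^2-(2A-1)ru+fN. \tag{12}$$

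*Case $\Lambda=A(A+b)$.* Introduce the corrected angle
$$y=\theta+\Delta^{-1}(Mv-K^{-1}Tq).$$
By (1),
$$\Delta\dot y=-F(\theta)+\zeta-K^{-1}\eta, \tag{13}$$
so $|\dot y|_\Delta\le f+N$. From $-L\preceq H\preceq L$ and Cauchy–Schwarz,
$$|F(y)|_{\Delta^{-1}}\le f+\lambda_{\max}(\Delta^{-1}L)\,|y-\theta|_\Delta\le f+br .$$

Define
$$V=E+P^T(y-\theta)-\psi(y)+\nu kS,\qquad k=\frac{2A+b}{2A-1}>1 .$$
This is a locally Lipschitz function on $X$. It is bounded below because $V-E$ grows at most linearly in $(v,q)$. By (11) and Lemma 7,
$$\dot V\le-r^2+rN+\nu(f+br)(f+N)+\nu k\dot S .$$
Now $(f+br)f=u^2+(2A+b)ru+\Lambda r^2$. On inserting (12), the terms in $ru$ cancel:
$$\dot V\le-(1-\rho)r^2-\nu(k-1)u^2+\bigl[1+\nu(A+b)+\nu kA\bigr]rN+\nu(k+1)uN .$$
Since $r^2+u^2\ge ch^2$, Young's inequality gives (10), and Lemma 6 applies.

For the explicit gain, note that $\nu(A+b)<1$ and $kA\le2A+b$. The bracket is therefore at most $4$. Since $k-1=(1+b)/(2A-1)$,
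$$\frac{(k+1)^2}{4(k-1)}=\frac{k-1}4+1+\frac1{k-1}\le\frac{1+b}4+2A\le3(A+b).$$
Maximizing over $u$ gives
$$\dot V\le-(1-\rho)r^2+4rN+3N^2\le-\frac{1-\rho}2r^2+\frac{11}{1-\rho}N^2. \tag{14}$$

*Case $\Lambda=Ab'$.* Take $V=E-\psi(\theta)+\nu kS$ with $k=b'/(2A-1)$. Since $|v|_\Delta\le b'r$, the same computation gives
$$\dot V\le-(1-\rho)r^2-\nu ku^2+(1+\nu kA)rN+\nu kuN .$$
Here $\nu k\le\nu kA<1$, so (10) and (14) follow again.

In both cases, integrating (14) proves (3) with $g^2=22/(1-\rho)^2$. Taking $\nu$ close to $\nu_\Delta(P)$ gives the stated constant.

### Part (b)

Let $W=K_0^{-1}$. As $\kappa,\tau\to0$ we have $\Lambda\to1$ and $\kappa\Delta\to W$, so $\nu_\Delta\to\nu_W$. Sufficiency follows from (a).

For necessity we may assume $g>1$. Let $\varphi$ be a smooth curve in $\mathbb R^n$ with periodic derivative that projects to a loop in $\Theta$. Then $\theta(t)=\varphi(\kappa t)$, $q=-F(\theta)$ is a periodic solution of (1) for the inputs
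$$\zeta=M\dot v+Dv=O(\kappa),\qquad\eta=-\kappa\,(\varphi'+K_0F+\tau T_0H\varphi').$$
Along it,
$$r^2=\kappa|F|_{W^{-1}}^2+O(\kappa^2),\qquad N^2=\kappa|\varphi'+W^{-1}F|_W^2+O(\kappa^2+\kappa\tau).$$
Apply (3) over many periods, and then let $\kappa,\tau\to0$. Since $\oint F^T\varphi'=-\oint P^T\varphi'$, we get
$$2\oint P^T\varphi'\le\oint\bigl(|\varphi'|_W^2+\nu^2|F|_{W^{-1}}^2\bigr),\qquad\nu=\sqrt{1-g^{-2}} .$$

By mollification this holds for Lipschitz loops. Reparametrize a loop to have speed $|\varphi'|_W=\nu|F|_{W^{-1}}+\delta$ and let $\delta\to0$. This yields
$$\oint P^T\varphi'\le\nu\oint|F|_{W^{-1}}|\varphi'|_W .$$
Every path can be closed to a loop in $\Theta$ by a segment of bounded length. Hence $\nu_W(P)\le\nu<1$.

### Part (c)

Orient the tree so that $\sigma=B_{\mathcal T}^T\varphi$ lists the differences "child minus parent". Then $P=B_{\mathcal T}j$ and $F=B_{\mathcal T}\Phi$, where $\Phi_e=\sum_{i\in S_e}F_i$. The number $\Phi_e$ differs from $\gamma_e\sin\sigma_e-j_e$ by at most $c_e$. Thus $|\Phi_e|\ge m_e(\sigma_e)$.

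The periodic function $j_e(1-m_e/\bar m_e)$ has mean zero, and hence a bounded primitive. Therefore
$$P^T(\varphi(1)-\varphi(0))=\sum_e\int j_e\dot\sigma_e\le C+\max_e\frac{|j_e|}{\bar m_e}\int\sum_e|\Phi_e||\dot\sigma_e| .$$
Let $G=W^{-1/2}B_{\mathcal T}Z$. Then $|F|_{W^{-1}}=|GZ^{-1}\Phi|$ and $Z\dot\sigma=G^TW^{1/2}\dot\varphi$. Hence
$$\sum_e|\Phi_e||\dot\sigma_e|\le|Z^{-1}\Phi|\,|Z\dot\sigma|\le\operatorname{cond}(G)\,|F|_{W^{-1}}|\dot\varphi|_W .$$
This proves (4). ∎

### Proof of Corollary 3

On a tree $c_e=0$. If $|j_e|<\gamma_e$, the function $\gamma_e\sin s-j_e$ changes sign, so
$$\bar m_e=\tfrac2\pi\Bigl(\sqrt{\gamma_e^2-j_e^2}+|j_e|\arcsin\tfrac{|j_e|}{\gamma_e}\Bigr)>|j_e| .$$
The equilibria solve $\gamma_e\sin\sigma_e=j_e$. In the coordinates $\sigma$, the Hessian is $\operatorname{diag}(\gamma_e\cos\sigma_e)$. So all equilibria are nondegenerate, and exactly one is stable.

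As $\kappa,\tau\to0$, we have $\Lambda\to1$ and $\kappa\Delta\to W=\operatorname{diag}(\beta^{-\operatorname{depth}(i)})$. For a suitable $Z$, the columns of $W^{-1/2}B_{\mathcal T}Z$ are $\mathbf e_{\rm child}-\beta^{-1/2}\mathbf e_{\rm parent}$. As $\beta\to\infty$, they become orthonormal. In the same limit the root absorbs the whole imbalance, so $j_e\to\sum_{i\in S_e}P_i^*$. By (4), $\Lambda\nu_\Delta(P)<1$ for large $\beta$ and then small $\kappa,\tau$. Apply Theorem 2(a). ∎

## 6. Proof of Theorem 1

### Part (a)

Let $\ell=|P|$, and note that $\ell\le(1+\sqrt n)|P^*|$ for all gains. Until the last step, all constants are independent of $\kappa$, $\tau$ and $\ell$.

**Step 1: the cost of slipping.** Enlarge $R$ so that $R\ge\mu/\|L\|$. Cut any path into consecutive pieces whose projected displacement has norm exactly $R$, and one final piece with smaller displacement.

Each full piece contains a point with $|\nabla U|\ge4\mu$. It therefore contains an arc of length $\mu/\|L\|$ on which $|\nabla U|\ge3\mu$. For $\ell\le\mu$ we have $|F|\ge2\mu$ on that arc. With $C_1=R\|L\|/\mu^2$, it follows that
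$$P^T(\varphi(1)-\varphi(0))\le\ell R+C_1\ell\int(|F|-\mu)_+|\dot\varphi| . \tag{15}$$
Since $\operatorname{cond}\Delta\le\max\{\operatorname{cond}D,\operatorname{cond}K_0\}$, we obtain $\nu_\Delta(P)\le C\ell$.

Put
$$e_0=\mu^2\min_i(T_0)_{ii}/16,\qquad\tau_0=\max\{1,\ 2\max U/e_0\}.$$
The number $a$ is bounded over all gains. The number $b'$ is bounded for $\kappa\ge1$. By (2), $b$ is bounded for $\kappa\le1$, $\tau\le\tau_0$. In these two ranges $\Lambda$ is bounded, so Theorem 2(a) applies for small $\ell$.

**Step 2: the range $\kappa\le1$, $\tau\ge\tau_0$.** Here $\Lambda$ is unbounded, and we interpolate between two energies. Take $\psi$ from Lemma 7 applied to (15), so that $0\le\psi\le\ell R$. Put
$$E_0=E-\psi(\theta),\qquad E_1=\tfrac12|v|_M^2+\tfrac12|q-P|_T^2+U .$$
Omitting for now the terms containing $w$,
$$\dot E_0\le-r^2+C_1\ell(|F|-\mu)_+|v|,\qquad\dot E_1=-r^2+P^TKq .$$

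On $\{E_1\le2e_0\tau\}$ we have $|q-P|\le\mu/2$. So $|q|\le\mu$ when $\ell\le\mu/2$, and
$$(|F|-\mu)_+\le|F+q|,\qquad|E_0-E_1|=\bigl|P^TTq-\tfrac12|P|_T^2-\psi\bigr|\le C\ell\tau. \tag{16}$$

On $\{E_1\ge e_0\tau\}$, the choice of $\tau_0$ gives $|v|_M^2+|q-P|_{T_0}^2\ge e_0$. For small $\ell$ this implies $|v|+|q|\ge c$. Since $\kappa\le1$,
$$|P^TKq|\le C\ell\kappa|q|\,(|v|+|q|)\le C\ell r^2. \tag{17}$$

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,e_0]$ and to $0$ on $[2e_0,\infty)$. Let
$$V_0=E_1+\chi(E_1/\tau)\,(E_0-E_1).$$
Where $\chi'\ne0$, both (16) and (17) hold. Hence, everywhere,
$$\dot V_0=(1-\chi)\dot E_1+\chi\dot E_0+\chi'\dot E_1\frac{E_0-E_1}\tau\le-r^2+C\ell\bigl(r^2+|F+q|^2\bigr).$$

For $S_1=(F+q)^TMv$, using $\kappa\le1\le\tau$,
$$\dot S_1=\bigl(Hv+T^{-1}(v-Kq)\bigr)^TMv-(F+q)^TDv-|F+q|^2\le Cr^2-\tfrac12|F+q|^2 .$$
Let $V=V_0+\epsilon S_1$. For small $\epsilon$ this is bounded below, because $V_0-E_1$ is bounded and $T\succeq T_0$. Choosing first $\epsilon$ and then $\ell$ small, independently of $\kappa$ and $\tau$, we obtain
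$$\dot V\le-\tfrac12r^2-\tfrac\epsilon4|F+q|^2 .$$

**Step 3: disturbances.** Constants may now depend on the gains, since the load bound has been fixed. The omitted terms are
$$(\partial_vV)^TM^{-1}\zeta+(\partial_qV)^TT^{-1}\eta .$$
On $\{E_1\le e_0\tau\}$ the two gradients are $Mv+\epsilon M(F+q)$ and $Tq+\epsilon Mv$, which are $O(h)$. Elsewhere they are $O(1+|v|+|q|)$. This is again $O(h)$, because $|v|+|q|\ge c$ there. Young's inequality gives (10), and Lemma 6 applies.

Finally, by (L2), every solution with small $|w|_a$ eventually satisfies $|\nabla U|\le|F|+\ell<4\mu$. Since the network is pinned, $\Pi\theta(t)$ is bounded.

### Part (b)

Generic finiteness of equilibria goes back to Baillieul and Byrnes [14]. We need nondegeneracy at zero load, with only the weights varying, so we prove it.

Consider the map $(\theta,\gamma)\mapsto\nabla U\in\mathbf 1^\perp$, and write $\sigma=B^T\theta$. Suppose its derivative is not onto at a zero. Then some nonconstant vector $\xi$ satisfies $H\xi=0$ and $(B^T\xi)_e\sin\sigma_e=0$ for all $e$.

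Contract all lines with $\sin\sigma_e\ne0$. The vector $\xi$ descends to a nonconstant kernel vector of the Laplacian of the contracted connected graph, whose weights are $\gamma_e\cos\sigma_e=\pm\gamma_e$. So the principal cofactors of that Laplacian vanish. By the matrix-tree theorem, such a cofactor is a nonzero polynomial in $\gamma$. Only finitely many polynomials arise in this way.

Off their zero sets, the map is a submersion at each of its zeros. By the parametric transversality theorem, for almost every $\gamma$ all critical points of $U$ on $\Theta$ are nondegenerate. This condition is open by compactness of $\Theta$.

For such $\gamma$ the critical points are finite in number, so the network is pinned. By compactness again, all solutions of $\nabla U=P$ are nondegenerate for small $|P|$. The second assertion of Lemma 6 completes the proof.

### Part (c)

Fix small $\mu,\delta>0$. There are paths in $\mathbf 1^\perp\cap\{|\nabla U|<4\mu\}$ with arbitrarily large displacement. By compactness of $\Theta$, one of them contains two points at distance at least $1$ whose images in $\Theta$ are within $\delta$.

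Close the subpath between them by a segment of length at most $\delta$. This gives a noncontractible loop on which $|\nabla U|\le4\mu+\|L\|\delta$. Repeat the loop periodically, mollify it, and slow it down. We obtain a smooth $\theta(t)$ with $\Pi\theta(t)$ unbounded and with $\nabla U(\theta)$, $\dot\theta$ and $\ddot\theta$ uniformly as small as we wish.

Take $\eta=-\dot\theta$ and $\zeta=M\ddot\theta+D\dot\theta+\nabla U(\theta)$. The measured frequency is identically zero, so a controller started at rest has zero output. Thus $\theta(t)$ solves the closed loop. ∎

## 7. Proof of Proposition 5

We use Sclosa's idea of joining balanced twisted cycles [15]. Take two 5-cycles with unit weights, and join every vertex of one to every vertex of the other by a line of weight $\epsilon$. Let $Z_1,Z_2$ be the sums of $e^{\mathrm i\theta_j}$ over the two cycles. Up to a constant, the joining lines contribute $-\epsilon\operatorname{Re}(Z_1\bar Z_2)$ to $U$.

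Let $\mathcal C\subset\Theta$ be the circle of states in which consecutive angles on each cycle differ by $2\pi/5$. Let $d=\operatorname{dist}(\theta,\mathcal C)$. We have $Z_1,Z_2=O(d)$ and $\cos(2\pi/5)>0$. For a small fixed $\epsilon$ it follows that, near $\mathcal C$,
$$U-U|_{\mathcal C}\asymp d^2,\qquad|\nabla U|\asymp d .$$

Let $P_0$ equal $1$ on the first cycle and $-1$ on the second. For small $s$, the implicit function theorem gives a secure equilibrium near $\theta=0$.

Now regard the load as the disturbance $\zeta=sP_0$ acting on the system with $P=0$. By (11) and (12), for small $\epsilon'$ the function $V=E-U|_{\mathcal C}+\epsilon'S$ satisfies
$$\dot V\le-ch^2+Cs^2 .$$
Near $\mathcal C\times\{0\}$ we also have $V\asymp h^2\asymp d^2+|v|^2+|q|^2$. So, for small $s$, every solution starting in a fixed neighbourhood of $\mathcal C\times\{0\}$ stays near it and has $\limsup d=O(s)$.

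The power flowing from the first cycle to the second is $\epsilon\operatorname{Im}(Z_1\bar Z_2)$, which is eventually $O(s^2)$. Summing (13) over each cycle gives, at late times,
$$\sum_{\text{first}}\Delta_i\dot y_i=5s+O(s^2),\qquad\sum_{\text{second}}\Delta_i\dot y_i=-5s+O(s^2).$$
Since $y-\theta$ is bounded, the two cycles drift apart linearly in time. ∎

## 8. Scope

All results concern the lossless, constant-voltage model of [1]. The load bound in Theorem 1 depends on the pinning constants $\mu,R$ and may be small. It is uniform in $\kappa$ and $\tau$, whereas the constants in (L1)–(L4) may depend on them. Closed-form load conditions are obtained only for the networks of Theorem 2(c).
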